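# The extremal process of branching Brownian motion and its running minimum: all drifts and distant barriers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ren, Song and Yang found the joint limit of the extremal process of branching Brownian motion and the running minima of the ancestral paths with drift $-\rho$, for fixed $\rho<\sqrt2$. We remove the restriction on the drift. For every $\rho_t\to\sqrt2$, at any speed and from either side, there is a single explicit limit, and for $\rho>\sqrt2$ the running minimum becomes part of the decoration. For $\rho<\sqrt2$ we make their theorem uniform over all barriers and over windows at distance $o(\sqrt t)$ from the front, a range that cannot be enlarged in general. We also find the exact tail of their limiting intensity, which has a phase transition at $\rho=0$.

## 1. Introduction

### 1.1 Setting and known results

Consider a branching Brownian motion (BBM) started at $0$, with branching rate $1$. As in [RSY], the offspring number satisfies $L\ge1$, $\mathbb EL=2$ and $\mathbb EL^2<\infty$. Let $N_t$ be the set of particles at time $t$, let $X_u(\cdot)$ be the ancestral path of $u$, and let $(\mathcal F_t)$ be the natural filtration. Put
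$$\ell_t=\tfrac3{2\sqrt2}\log t,\quad m_t=\sqrt2t-\ell_t,\quad Y_u(s)=\sqrt2s-X_u(s),\quad \Gamma_u(t)=\max_{s\le t}\big(\rho s-X_u(s)\big).$$
In the BBM with drift $-\rho$ killed at $-x$, the particle $u$ is alive exactly when $\Gamma_u(t)<x$. We use the almost sure martingale limits
$$Z=\lim_{t\to\infty}\sum_{u\in N_t}Y_u(t)e^{-\sqrt2Y_u(t)},\qquad W(\theta)=\lim_{t\to\infty}\sum_{u\in N_t}e^{\theta X_u(t)-(1+\theta^2/2)t}.$$
Let $\widetilde Z$ be the analogue of $Z$ for the reflected process $-X$. A superscript $(v)$ refers to the subtree of $v$, with time and space reset to $0$.

Let $\nu(dy)=\sqrt2C_*e^{-\sqrt2y}dy$, where $C_*$ is the Lalley–Sellke constant. Let $\mathcal D$ be the usual BBM decoration, whose rightmost atom is $0$. For a random variable $\Lambda\ge0$, the process $\mathrm{DPPP}(\Lambda)$ is a Cox process of intensity $\Lambda\nu$ in which each atom $p$ is replaced by an independent copy of $\mathcal D$ shifted by $p$. For a random measure $\pi$ on a space of marks, $\mathrm{DPPP}(\pi)$ is built in the same way from $\nu\otimes\pi$, each cluster inheriting the mark of its atom. We write $\Rightarrow$ for convergence in law in the vague topology.

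Aïdékon–Berestycki–Brunet–Shi [ABBS] and Arguin–Bovier–Kistler [ABK3] proved
$$\mathcal E_t:=\sum_{u\in N_t}\delta_{X_u(t)-m_t}\Rightarrow\mathrm{DPPP}(Z).\tag{1}$$
Yang and Zhu [YZ] treated killed BBM for fixed $x$ and fixed $\rho<\sqrt2$. The strongest result I know on this problem is that of Ren, Song and Yang [RSY, Theorem 1.2]: for fixed $\rho<\sqrt2$,
$$\sum_{u\in N_t}\delta_{(X_u(t)-m_t,\ \Gamma_u(t))}\Rightarrow\mathrm{DPPP}(\zeta).\tag{2}$$
By [RSY, Proposition 1.3], the measure $\zeta=\zeta^\rho$ is the almost sure limit in total variation of
$$\zeta_n=\sum_{v\in N_n}e^{-\sqrt2Y_v(n)}Z^{(v)}\delta_{\Gamma_v(n)}.$$
It has mass $Z$ and no fixed atoms, and its support is bounded if and only if $\rho\le-\sqrt2$. They deduce that the killed extremal process converges to the unkilled one when $t\to\infty$ and then $x\to\infty$.

### 1.2 New results

Let $\mathbf e$ be a normalized Brownian excursion. By the Chung–Kennedy formula,
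$$\Theta(a):=\mathbb P\big((\max\mathbf e)^2\le a\big)=\sum_{k\in\mathbb Z}(1-4k^2a)e^{-2k^2a},\qquad 0<a<\infty .$$
Set $\Theta(0)=0$ and $\Theta(\infty)=1$.

**Theorem 1 (critical and near-critical drift).** *Let $\rho=\rho_t\to\sqrt2$, and put $J_t(x)=x\,(x+m_t-\rho_tt)_+/t$. Then, on $\mathbb R\times[0,\infty]$,*
$$\sum_{u\in N_t}\delta_{(X_u(t)-m_t,\ J_t(\Gamma_u(t)))}\Rightarrow\mathrm{DPPP}(Z\,d\Theta).$$
*In particular, if $x_t>0$ and $J_t(x_t)\to a\in[0,\infty]$, then*
$$\sum_{u\in N_t}\mathbf 1_{\{\Gamma_u(t)<x_t\}}\delta_{X_u(t)-m_t}\Rightarrow\mathrm{DPPP}(\Theta(a)Z).$$

For example, when $\rho=\sqrt2$ the marks $\Gamma_u(t)/\sqrt t$ of the clusters become independent copies of $\max\mathbf e$. When $t^{-1/2}\ll\sqrt2-\rho_t\ll1$, the marks $(\sqrt2-\rho_t)\Gamma_u(t)$ have limiting distribution function $\Theta$.

**Theorem 2 (larger drift).** *Fix $\rho>\sqrt2$. Let $G_u(t)=\Gamma_u(t)+X_u(t)-\rho t$ be the height of the drifted particle above its running minimum. There is a point process $\mathcal D^\rho$ on $(-\infty,0]\times[0,\infty)$, whose first projection has the law of $\mathcal D$, such that*
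$$\sum_{u\in N_t}\delta_{(X_u(t)-m_t,\ G_u(t))}\Rightarrow\sum_i\sum_{(d,z)\in\mathcal D^\rho_i}\delta_{(p_i+d,\ z)}.$$
*Here $(p_i)$ is a Cox process of intensity $Z\nu$, and the $\mathcal D_i^\rho$ are independent copies of $\mathcal D^\rho$.*

Let $\mathcal G$ consist of the zero function and of all continuous $g\ge0$ that vanish near $-\infty$ and equal a positive constant near $+\infty$. Put
$$C(g)=\int\mathbb E\big[1-e^{-\langle g(y+\cdot),\mathcal D\rangle}\big]\,\nu(dy).$$

**Theorem 3 (uniform version of (2)).** *Fix $\rho<\sqrt2$ and $g_1,\dots,g_n\in\mathcal G$, and let $0\le c_t=o(\sqrt t)$. Uniformly over $c\in[0,c_t]$ and over all Borel partitions $I_1,\dots,I_n$ of $[0,\infty)$,*
$$\mathbb E\exp\Big\{-\sum_{u\in N_t}\sum_ig_i(X_u(t)-m_t+c)\mathbf 1_{I_i}(\Gamma_u(t))\Big\}-\mathbb E\exp\Big\{-e^{\sqrt2c}\sum_iC(g_i)\zeta(I_i)\Big\}\longrightarrow0.$$

Taking $c=0$ and fixed intervals gives (2). To use Theorem 3 for distant barriers we need the size of $T(x):=\zeta([x,\infty))$. This is the intensity removed by the barrier, so it is also the error in the double limit of [RSY].

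**Theorem 4 (exact tail).** *Let $|\rho|<\sqrt2$ and $\beta=\frac{\sqrt2-\rho}{\sqrt2+\rho}$. As $x\to\infty$, $T(x)/a_\rho(x)\to\Lambda_\rho$, as follows.*

| drift | $a_\rho(x)$ | $\Lambda_\rho$ | convergence |
|---|---|---|---|
| $0<\rho<\sqrt2$ | $x\,e^{-2(\sqrt2-\rho)x}$ | $\sqrt2\rho\,W(2\rho-\sqrt2)$ | in probability |
| $\rho=0$ | $e^{-2\sqrt2x}$ | $\widetilde Z$ | in probability |
| $-\sqrt2<\rho<0$ | $x^{-3\beta/2}e^{-4x/(\sqrt2+\rho)}$ | $c_\rho\widetilde Z^{\beta}S$ | in law, jointly with $\widetilde Z$ |

*Here $c_\rho\in(0,\infty)$ is a constant, and $S$ is independent of $\widetilde Z$ with $\mathbb Ee^{-\lambda S}=e^{-\lambda^{1/\beta}}$.*

**Corollary 5 (the particles removed by a distant barrier).** *Let $|\rho|<\sqrt2$, let $x_t\to\infty$, and put $m'_t=m_t+\frac1{\sqrt2}\log a_\rho(x_t)$. Define*
$$\mathcal A_t=\sum_{u\in N_t}\mathbf 1_{\{\Gamma_u(t)\ge x_t\}}\delta_{X_u(t)-m_t'}.$$

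*(a) If $x_t=o(\sqrt t)$, then $\mathcal A_t\Rightarrow\mathrm{DPPP}(\Lambda_\rho)$. If also $\rho\ge0$, then on $\mathbb R^2$*
$$\sum_{u\in N_t}\delta_{(X_u(t)-m'_t,\ \Gamma_u(t)-x_t)}\Rightarrow\mathrm{DPPP}\big(2(\sqrt2-\rho)\Lambda_\rho\,e^{-2(\sqrt2-\rho)z}dz\big).$$

*(b) If $\rho>0$ and $x_t\sim\alpha\sqrt t$ with $\alpha>0$, then $\mathcal A_t\Rightarrow\mathrm{DPPP}(e^{-\rho^2\alpha^2}\Lambda_\rho)$. Hence, for these $\rho$, Theorem 3 fails with $c_t=\delta\sqrt t$ for every $\delta>0$.*

The constant $c_\rho$ and the law of $\mathcal D^\rho$ are not computed explicitly.

**Related work.** Marks determined by the early genealogy were studied by Bovier–Hartung [BH] and Mallein [Ml]. For branching random walks, Chen [Ch] and Chen–Madaule–Mallein [CMM] proved that diffusively rescaled extremal paths converge to Brownian excursions. Their results predict Theorem 1 in the window $|\rho_t-\sqrt2|=O(t^{-1/2})$. Outside this window the minimum is attained within time $o(t)$ of an endpoint, and the diffusive limit does not see its fluctuations. Theorem 2 is in the spirit of the backward description of the top particle in [ABBS]. Section 6 uses the stopping lines of Neveu and Chauvin, and its stable limit arises by the low-temperature mechanism of [Md, BRV].

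## 2. Tools

Throughout, $K$ denotes a constant that may change from line to line, and $B$ is a standard Brownian motion.

**Stopping lines.** For a stopping time $\sigma$ of the path, let $\mathcal L$ be the set of particles stopped at a finite time $\sigma_v$, at positions $X_v$. Given the history up to $\mathcal L$, their subtrees are independent BBMs [Cv]. The many-to-one formula [RSY, Lemma 2.1] and Girsanov's theorem give, for $F\ge0$ depending on the stopped path,
$$\mathbb E\sum_{v\in\mathcal L}e^{\theta X_v-(1+\theta^2/2)\sigma_v}F(X_v(\cdot))=\mathbb E\big[F((B_s+\theta s)_{s\le\sigma});\ \sigma<\infty\big].\tag{3}$$

**Martingales.** We use the following standard facts [Ky, HH].

- $0<Z<\infty$ and $W(\pm\sqrt2)=0$. In particular, $\min_{u\in N_t}(\sqrt2t-|X_u(t)|)\to\infty$ almost surely.
- For $|\theta|<\sqrt2$, $W(\theta)$ is positive, has mean $1$, and lies in $L^q$ for some $q>1$.

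Since $W(\sqrt2)=0$, the line of any bounded stopping time satisfies
$$Z=\sum_{v\in\mathcal L}e^{-\sqrt2Y_v}Z^{(v)},\tag{4}$$
and the same holds inside each subtree. The tail of the critical travelling wave (see [RSY, Section 1.1]) says that
$$\varphi(\lambda):=-\log\mathbb Ee^{-\lambda Z}\sim\tfrac1{\sqrt2}\,\lambda\log(1/\lambda)\qquad(\lambda\downarrow0).\tag{5}$$
In particular, $\mathbb EZ^p<\infty$ for $0<p<1$.

**The maximum.** For all $r\ge0$ and $y\in\mathbb R$,
$$\mathbb P\Big(\max_{u\in N_r}X_u(r)\ge\sqrt2r-\ell_{1+r}+y\Big)\le K(1+y_+)e^{-\sqrt2y}.\tag{6}$$
For large $r$ and $y>2$ this follows from [ABK2, Corollary 10]. It is trivial for $y\le2$, and it follows from (3) for bounded $r$.

**Test functions.** The Laplace functional of $\mathrm{DPPP}(\pi)$ at $\sum_ig_i(y)\mathbf 1_{I_i}(z)$, for disjoint $I_i$, is $\mathbb E\exp\{-\sum_iC(g_i)\pi(I_i)\}$. To prove convergence to such a process, it suffices to take $g_i\in\mathcal G$ and intervals $I_i$. Indeed, fix $\chi\in\mathcal G\setminus\{0\}$. Testing with $\delta\chi$ and letting $\delta\downarrow0$ gives tightness of the masses of right half-lines. Testing with $g+\delta\chi$ then covers compactly supported $g$. Uniform approximation in $z$ covers all continuous, compactly supported test functions.

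For $g\in\mathcal G$, define
$$U_g(t,y)=1-\mathbb Ee^{-\langle g(\cdot-y),\mathcal E_t\rangle},\qquad U_g(\infty,y)=1-\mathbb E\exp\{-C(g)Ze^{-\sqrt2y}\}.$$
By (1) and (6), $U_g(t,\cdot)\to U_g(\infty,\cdot)$ locally uniformly. By (5), for $g\neq0$,
$$U_g(\infty,y)\sim C(g)\,ye^{-\sqrt2y}\qquad(y\to\infty).\tag{7}$$
The next lemma is a standard consequence of Bramson's estimates.

**Lemma 6.** *Let $g\in\mathcal G\setminus\{0\}$. As $t,y\to\infty$ with $y\le t^{3/4}$,*
$$U_g(t,y)\sim C(g)\,y\,e^{-\sqrt2y-y^2/2t}.$$

*Proof.* The function $u(t,x)=1-\mathbb E\prod_{v\in N_t}e^{-g(X_v(t)-x)}$ solves the F-KPP equation. Its initial datum vanishes near $+\infty$ and is a positive constant near $-\infty$. We apply [Br, Proposition 8.3], in the form of [ABK3, Proposition 3.3 of the arXiv version]. It gives constants $\gamma_r\downarrow1$ such that, for large $r$ and $t,y\ge8r$, the ratio of $U_g(t,y)=u(t,m_t+y)$ to
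$$\Psi=\frac{t^{3/2}e^{-\sqrt2y}}{\sqrt{2\pi(t-r)}}\int_0^\infty u(r,\sqrt2r+z)\,e^{\sqrt2z}\,e^{-\frac{(z-y+\ell_t)^2}{2(t-r)}}\Big(1-e^{-\frac{2zy}{t-r}}\Big)dz$$
lies in $[\gamma_r^{-1},\gamma_r]$.

For fixed $r$, the function $u(r,\cdot)$ has a Gaussian right tail, by a first moment bound. Dominated convergence therefore gives $\Psi\sim C_r\,ye^{-\sqrt2y-y^2/2t}$ as $t\to\infty$, uniformly in $8r\le y\le t^{3/4}$, for a constant $C_r$. Letting $t\to\infty$ and then $y\to\infty$, and using (7), shows that $C(g)/C_r\in[\gamma_r^{-1},\gamma_r]$. Now let $r\to\infty$. ∎

Put $\mu=m_t/t$ and $H_u(s)=\mu s-X_u(s)$. Given $A>0$, call $u\in N_t$ *extremal* if $X_u(t)\ge m_t-A$.

**Lemma 7.** *(a) With probability tending to $1$ as $t\to\infty$ and then $r\to\infty$, every extremal $u$ satisfies*
$$(s\wedge(t-s))^{1/3}\le H_u(s)\le(s\wedge(t-s))^{2/3}\qquad\text{for all }s\in[r,t-r].$$

*(b) For fixed $r$, the maximum of $|H_u(s)|$ over extremal $u$ and $s\in[0,r]\cup[t-r,t]$ is tight as $t\to\infty$.*

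*Proof.* Part (a) is [ABK1, Corollary 2.6], with exponents $0.4$ and $0.6$, combined with (6).

In (b), the claim on $[0,r]$ is clear. For the other interval, take a large $r'\ge r$. By (a), outside an event of small probability, the ancestors at time $t-r'$ of the extremal particles have $0\le H\le r'^{2/3}$. The number of such particles is tight by (1), because $\mu(t-r')-m_{t-r'}\to0$. The largest displacement in each of their subtrees during time $r'$ is a finite random variable whose law does not depend on $t$. ∎

## 3. Proof of Theorem 1

**Lemma 8.** *Let $\mathbf b$ be a three-dimensional Brownian bridge of length $T$ from $0$ to $0$. For $p,q>0$,*
$$\mathbb P\big(|\mathbf b(s)|<p+(q-p)s/T\text{ for all }s\le T\big)=\Theta(pq/T).$$

*Proof.* By scaling, take $T=1$. Write $\mathbf b(s)=(1-s)\mathbf B(s/(1-s))$, with $\mathbf B$ a three-dimensional Brownian motion. The event becomes $\{|\mathbf B(s)|<p+qs\text{ for all }s\ge0\}$. By scaling, its probability depends only on $pq$. So we may take $p=q$, and $|\mathbf b|$ has the law of $\mathbf e$. ∎

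Put $d=m_t-\rho_tt=o(t)$. For $a\in(0,\infty)$, let $x(a)>0$ solve $x(x+d)=at$, and put $l_a(s)=x(a)+ds/t$. Put also $l_\infty=\infty$. Since $\Gamma_u(t)=\max_{s\le t}(H_u(s)-ds/t)$,
$$J_t(\Gamma_u(t))<a\iff H_u<l_a\text{ on }[0,t].$$
The numbers $l_a(0)$ and $l_a(t)$ have product $at$, and both are at most $\sqrt{at}+|d|=o(t)$. Hence
$$\min_{[0,t]}l_a\to\infty.\tag{8}$$

Fix $0=a_0<\dots<a_n=\infty$ and $g_1,\dots,g_n\in\mathcal G$, all vanishing on $(-\infty,-A]$. Let $\Phi_t$ be the Laplace functional of the marked process at $\sum_ig_i(y)\mathbf 1_{[a_{i-1},a_i)}(z)$. We must show that
$$\Phi_t\to\mathbb Ee^{-\bar CZ},\qquad\text{where }\bar C=\sum_iC(g_i)\big(\Theta(a_i)-\Theta(a_{i-1})\big).$$
In this section, $\approx$ means that the difference tends to $0$ (in probability, if it is random) as $t\to\infty$ and then $r\to\infty$.

**Step 1: removing the last $r$ units of time.** For a path $\omega$, let $i(\omega)$ be the least $i\ge1$ such that $\omega<l_{a_i}$ on $[r,t-r]$. Call $w\in N_{t-r}$ *good* if $H_w>0$ on $[r,t-r]$ and $H_w(t-r)\in[r^{1/3},r^{2/3}]$.

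By Lemma 7 and (8), with probability $\approx1$ every extremal particle descends from a good $w$ and has its mark in the interval with index $i(H_w)$. Conditioning on $\mathcal F_{t-r}$ gives
$$\Phi_t\approx\mathbb E\prod_{w\text{ good}}\big(1-U_{g_{i(H_w)}}(r,y_w)\big),\qquad y_w=H_w(t-r)+\mu r-m_r.$$
Note that $\mu r-m_r\to\ell_r$ as $t\to\infty$. Put $k(s,h)=hs^{-3/2}e^{-h^2/2s}$. By Lemma 6, uniformly over good $w$,
$$-\log\big(1-U_{g_i}(r,y_w)\big)=(1+o(1))\,C(g_i)\,e^{-\mu H_w(t-r)}k(r,H_w(t-r)),$$
where $o(1)\approx0$. Since $\sup_{s\ge0}|e^{-(1+\eta)s}-e^{-s}|\to0$ as $\eta\to0$, we obtain
$$\Phi_t\approx\mathbb E\exp\Big\{-\sum_{v\in N_r}S_v\Big\},\qquad S_v=\sum_{w\succ v,\ w\text{ good}}C(g_{i(H_w)})\,e^{-\mu H_w(t-r)}k(r,H_w(t-r)).\tag{9}$$
Here $w\succ v$ means that $w$ descends from $v$. The $S_v$ are independent given $\mathcal F_r$.

**Step 2: first moments.** Let $h=H_v(r)$. If $h\le0$, then $S_v=0$. If $h>0$, let $Q$ be the law of a three-dimensional Bessel bridge $\omega$ from $h$ at time $r$ to $0$ at time $t$. On $[r,t-r]$, its density with respect to Brownian motion started from $h$ is
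$$\mathbf 1_{\{\omega>0\}}\,k(r,\omega(t-r))/k(t-r,h).$$
So (3) with $\theta=\mu$ gives
$$\mathbb E[S_v\mid\mathcal F_r]=e^{(1-\mu^2/2)(t-2r)}e^{-\mu h}k(t-r,h)\;Q\big[C(g_{i(\omega)});\ \omega(t-r)\in[r^{1/3},r^{2/3}]\big].$$
Since $(1-\mu^2/2)t=\frac32\log t+o(1)$, the factor before $Q$ tends to $Y_v(r)e^{-\sqrt2Y_v(r)}$ as $t\to\infty$.

The process $\omega$ is the norm of a three-dimensional Brownian bridge. It can therefore be coupled to stay within distance $h$ of $|\mathbf b(\cdot-r)|$, where $\mathbf b$ has length $t-r$. By (8),
$$(l_a(r)\pm h)(l_a(t)\pm h)/(t-r)\to a.$$
Lemma 8 then gives $Q(\omega<l_a\text{ on }[r,t])\to\Theta(a)$. By (8) again, dropping the constraint on $[t-r,t]$ does not change this limit. Thus $Q[C(g_{i(\omega)})]\to\bar C$.

Also, $\omega(t-r)/\sqrt r$ converges in law to $|\mathbf B(1)|$. Hence $Q(\omega(t-r)\in[r^{1/3},r^{2/3}])$ tends to a number that is independent of $h$ and tends to $1$ as $r\to\infty$. Since $\min_{v\in N_r}Y_v(r)\to\infty$, we conclude that
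$$M:=\sum_{v\in N_r}\mathbb E[S_v\mid\mathcal F_r]\approx\bar CZ,\qquad\max_{v\in N_r}\mathbb E[S_v\mid\mathcal F_r]\approx0.\tag{10}$$

**Step 3: the unmarked limit controls the error.** Let $\psi(s)=e^{-s}-1+s$, which is nonnegative and increasing on $[0,\infty)$. Put
$$\Delta=\sum_{v\in N_r}\mathbb E[\psi(S_v)\mid\mathcal F_r]\in[0,M],\qquad e_v=\mathbb E[1-e^{-S_v}\mid\mathcal F_r].$$
Then $\sum_ve_v=M-\Delta$. By (10), $|\prod_v(1-e_v)-e^{-\sum_ve_v}|\le\sum_ve_v^2\approx0$. So (9) gives
$$\Phi_t\approx\mathbb Ee^{-M+\Delta}.\tag{11}$$

Now replace every $g_i$ by $g^*=\sum_jg_j$, and put a star on the resulting quantities. The marks play no role in $\Phi^*_t$. Hence (1) and (10) give
$$\Phi_t^*\approx\mathbb Ee^{-C(g^*)Z}\approx\mathbb Ee^{-M^*}.$$
Comparing with (11), we get $\mathbb E[e^{-M^*}(e^{\Delta^*}-1)]\approx0$. Since $M^*\approx C(g^*)Z<\infty$, this forces $\Delta^*\approx0$.

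Finally, $S_v\le S_v^*$, so $0\le\Delta\le\Delta^*\approx0$. By (10) and (11), $\Phi_t\approx\mathbb Ee^{-\bar CZ}$. Neither side depends on $r$, so the first assertion follows.

The second assertion follows from the continuity of $\Theta$ on $[0,\infty]$ and the inclusions
$$\{J_t(\Gamma)<J_t(x_t)\}\subset\{\Gamma<x_t\}\subset\{J_t(\Gamma)\le J_t(x_t)\}.\qquad∎$$

## 4. Proof of Theorem 2

We have
$$G_u(t)=\max_{0\le s\le t}\big[H_u(t-s)-H_u(t)-(\rho-\mu)s\big].$$
Let $G_u^r(t)$ be the same maximum over $s\le r$. Let $\Xi_t$ and $\Xi_t^r$ be the extremal processes marked by $G$ and $G^r$, viewed on $\mathbb R\times[0,\infty]$.

By Lemma 7, outside an event of arbitrarily small probability, the bracket is at most $K+s^{2/3}-(\rho-\sqrt2)s$ for every extremal $u$ and every $s\le t$. So the marks of extremal particles are tight, and
$$\lim_{r\to\infty}\limsup_{t\to\infty}\mathbb P\big(G_u(t)\ne G_u^r(t)\text{ for some extremal }u\big)=0.\tag{12}$$

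Fix $r$. Up to a deterministic shift that tends to $0$, the process $\Xi_t^r$ is obtained from $\mathcal E_{t-r}$ by replacing each atom $y$ with an independent copy of
$$\sum_{u\in N_r}\delta_{(y+X_u(r)-\sqrt2r,\ G_u(r))}.$$
Let $\Xi^r$ and $\mathcal D'_r$ be the results of the same operation on $\mathrm{DPPP}(Z)$ and on $\mathcal D$.

If we keep only the atoms $y\in[-R,R]$, the Laplace functionals converge as $t\to\infty$ by (1). We can let $R\to\infty$, using Lemma 7(b) for $\Xi_t^r$ and monotone convergence for $\Xi^r$. Thus, for continuous, compactly supported $f\ge0$,
$$\mathbb Ee^{-\langle f,\Xi^r_t\rangle}\to\mathbb Ee^{-\langle f,\Xi^r\rangle}=\mathbb Ee^{-ZC^r(f)},\qquad C^r(f)=\int\mathbb E\big[1-e^{-\langle f(y+\cdot,\cdot),\mathcal D_r'\rangle}\big]\nu(dy).$$
Take $f$ independent of the mark. This shows that the first projection of $\Xi^r$ is $\mathrm{DPPP}(Z)$, and that $C^r(f)=C(f)$ for such $f$. In particular, $\mathcal D_r'$ is locally finite and has a largest first coordinate $\xi$. Comparing the laws of the maxima gives $\mathbb Ee^{\sqrt2\xi}=1$.

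Let $\mathcal D_r$ be $\mathcal D'_r$ shifted by $-\xi$, under the law tilted by $e^{\sqrt2\xi}$. By a change of variables in $y$, we may replace $\mathcal D_r'$ with $\mathcal D_r$ in $C^r(f)$. The Lévy measure of an infinitely divisible point process is unique. Since both decorations have rightmost point $0$, the first projection of $\mathcal D_r$ has the law of $\mathcal D$.

The mark space $[0,\infty]$ is compact, so $(\mathcal D_r)$ is tight. Let $\mathcal D^\rho$ be a subsequential limit as $r\to\infty$. In $C^r(f)$, only a fixed right half-line of values of $y$ contributes, and it has finite $\nu$-measure. By dominated convergence, $C^r(f)$ converges along the subsequence to the same expression with $\mathcal D^\rho$.

Together with (12), this proves the convergence of $\Xi_t$. Since the marks of extremal particles are tight, $\mathcal D^\rho$ has no infinite marks. ∎

## 5. Proof of Theorem 3

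From now on, $\varepsilon=\sqrt2-\rho>0$, so that $\rho s-X_u(s)=Y_u(s)-\varepsilon s$. For $b\ge1$, let
$$\sigma(u)=\inf\{s\ge b:Y_u(s)\ge\varepsilon s\}.$$
If $t\ge b$ and $\Gamma_u(t)\ne\Gamma_u(b)$, then $\sigma(u)\le t$.

**Lemma 9.** *There are $K<\infty$ and $p\in(0,1)$, depending only on $\rho$ and the offspring law, such that for $t\ge b\ge1$ and $A\ge0$,*
$$\mathbb P\big(\exists u\in N_t:\ \sigma(u)\le t,\ X_u(t)\ge m_t-A\big)\le Ke^{\sqrt2A-\varepsilon^2b/4}.$$
*Moreover, for integer $b$, we have $\sup_I|\zeta(I)-\zeta_b(I)|\le R_b$, where $\mathbb ER_b^p\le Ke^{-\varepsilon^2b/4}$.*

*Proof.* In (3) with $\theta=\sqrt2$, the path $Y$ becomes a standard Brownian motion $B$. On $\{\sigma<\infty\}$ we have $B_\sigma\ge\varepsilon\sigma\ge\varepsilon b$, and so
$$\varepsilon B_\sigma-\varepsilon^2\sigma/2\ge\varepsilon B_\sigma/4+\varepsilon^2b/4.$$
Optional stopping gives
$$\mathbb E\big[e^{\varepsilon B_\sigma/4};\ \sigma<\infty\big]\le e^{-\varepsilon^2b/4}.\tag{13}$$

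Let $\mathcal L$ be the line of $\sigma$. Apply (6) to the subtree of each $v\in\mathcal L$ with $\sigma_v\le t$, taking $r=t-\sigma_v$ and $y=Y_v-A-\ell_t+\ell_{1+t-\sigma_v}\le Y_v$. For $1\le\sigma\le t$ we have $t/(1+t-\sigma)\le\sigma$. So the probability in the lemma is at most
$$Ke^{\sqrt2A}\,\mathbb E\big[(1+B_\sigma)\sigma^{3/2};\ \sigma<\infty\big].$$
Now use $\sigma\le B_\sigma/\varepsilon$ and (13).

For the second claim, (4) shows that for all integers $n\ge b$ and all Borel $I$,
$$|\zeta_n(I)-\zeta_b(I)|\le R_b:=\sum_{v\in\mathcal L}e^{-\sqrt2Y_v}Z^{(v)}.$$
By subadditivity and (3), $\mathbb ER_b^p\le\mathbb E[Z^p]\,\mathbb E[e^{\sqrt2(1-p)B_\sigma};\sigma<\infty]$. Choose $p$ with $\sqrt2(1-p)\le\varepsilon/4$ and use (13). ∎

Choose integers $b=b_t\to\infty$ with $c_t=o(b)$ and $b=o(\sqrt t)$. By Lemma 9, we may replace $\Gamma_u(t)$ by $\Gamma_u(b)$, and $\zeta$ by $\zeta_b$. The errors tend to $0$ uniformly in $c$ and in the partition.

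For $v\in N_b$, put $y_v=Y_v(b)-c$, and let $g_v=g_i$ when $\Gamma_v(b)\in I_i$. Conditioning on $\mathcal F_b$, the two Laplace functionals become the expectations of
$$P=\prod_{v\in N_b}\big(1-U_{g_v}(t-b,y_v-\eta)\big),\qquad P'=\prod_{v\in N_b}\big(1-U_{g_v}(\infty,y_v)\big),$$
where $0\le\eta=\ell_t-\ell_{t-b}\to0$. Discard the factors with $g_v=0$. We work on the event $\{\max_vY_v(b)\le3b\}$, whose probability tends to $1$. Fix $R>0$.

*Case 1: all $y_v\ge-R$.* For each nonzero $g_i$,
$$\frac{\log(1-U_{g_i}(t-b,y-\eta))}{\log(1-U_{g_i}(\infty,y))}\to1\qquad\text{uniformly in }y\in[-R,3b].$$
Along bounded sequences of $y$, this follows from locally uniform convergence. Along sequences $y\to\infty$, it follows from Lemma 6 and (7), since $y^2/t\to0$. Hence $|P-P'|=o(1)$, uniformly.

*Case 2: some $y_v<-R$.* Choose a nonzero, nondecreasing $g\in\mathcal G$ that lies below every nonzero $g_i$. Then
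$$P\le1-U_g(t-b,-R),\qquad P'\le1-U_g(\infty,-R).$$

In both cases, $|P-P'|\le o(1)+\mathbb E\exp\{-C(g)Ze^{\sqrt2R}\}$. Let $t\to\infty$ and then $R\to\infty$. ∎

## 6. Proof of Theorem 4

Let $\mathcal L_x$ be the line of particles stopped at the first time $\tau_v$ at which $\rho s-X_v(s)=x$. Let $\mathcal H_x$ be the history up to this line. Since $\inf_{v\in\mathcal L_x}\tau_v\to\infty$, the $\sigma$-fields $\mathcal H_x$ increase to $\mathcal F_\infty$. By (4) and the definition of $\zeta$,
$$T(x)=\sum_{v\in\mathcal L_x}e^{-\sqrt2Y_v}Z^{(v)},\qquad Y_v=x+\varepsilon\tau_v.\tag{14}$$

For $|\theta|<\sqrt2$, put $w_v(\theta)=e^{\theta X_v-(1+\theta^2/2)\tau_v}$. Fatou's lemma gives $W(\theta)\ge\sum_vw_v(\theta)W^{(v)}(\theta)$, and therefore
$$\sum_{v\in\mathcal L_x}w_v(\theta)\le\mathbb E[W(\theta)\mid\mathcal H_x].\tag{15}$$

To prove convergence in probability, it suffices to show that
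$$\mathbb E\big[e^{-\lambda T(x)/a_\rho(x)}\mid\mathcal H_x\big]\to e^{-\lambda\Lambda_\rho}\quad\text{in probability, for }\lambda=1,2.\tag{16}$$
Indeed, the conditional variance of $e^{-T(x)/a_\rho(x)}$ then tends to $0$.

### 6.1 The case $0<\rho<\sqrt2$

Take $\theta=2\rho-\sqrt2\in(-\sqrt2,\sqrt2)$. Substituting $X_v=\rho\tau_v-x$ gives
$$w_v:=w_v(\theta)=e^{2\varepsilon x}e^{-\sqrt2Y_v}.$$
In (3), the path $\rho s-X(s)$ becomes a Brownian motion with drift $\varepsilon$. It hits $x$ at a finite time with mean $x/\varepsilon$ and variance $x/\varepsilon^3$. In particular, both sides of (15) have mean $1$, so they are equal. It follows that
$$\sum_vw_v\to W(\theta)\quad\text{in }L^1,\qquad\mathbb E\sum_vw_v\,|\varepsilon\tau_v/x-1|\to0.$$
Define
$$y_v=\tfrac1{\sqrt2}\log(x/w_v)=x+\varepsilon\tau_v-\sqrt2\varepsilon x+\tfrac1{\sqrt2}\log x.$$
Since $2-\sqrt2\varepsilon=\sqrt2\rho$, and since $\sup_vw_v\le\sum_vw_v$ is tight, we have in probability
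$$\sum_vw_v\to W(\theta),\qquad\sum_vw_v\,|y_v/x-\sqrt2\rho|\to0,\qquad\inf_vy_v\to\infty.\tag{17}$$

By (14), $T(x)/a_\rho(x)=\sum_v(w_v/x)Z^{(v)}$. So (5) and (17) give
$$-\log\mathbb E\big[e^{-\lambda T(x)/a_\rho(x)}\mid\mathcal H_x\big]=\sum_v\varphi(\lambda w_v/x)=(1+o_{\mathbb P}(1))\,\lambda\sum_vw_v\frac{y_v}x\to\lambda\sqrt2\rho\,W(\theta).$$
This is (16).

### 6.2 The opposite edge, and the case $\rho=0$

Put $\kappa=\sqrt2+\rho>0$ and $\widetilde Y_u(s)=\sqrt2s+X_u(s)$. For $v\in\mathcal L_x$, let $V_v=\sqrt2\,\widetilde Y_v=\sqrt2(\kappa\tau_v-x)$. Since $\beta=\varepsilon/\kappa$, formula (14) reads
$$T(x)=e^{-4x/\kappa}\sum_{v\in\mathcal L_x}e^{-\beta V_v}Z^{(v)}.\tag{18}$$
We also claim that
$$\widetilde Z=\sum_{v\in\mathcal L_x}e^{-V_v}\widetilde Z^{(v)}.\tag{19}$$

To prove (19), apply (4) to $-X$ and the stopping time $\tau\wedge s$. The particles not stopped by time $s$ satisfy $\widetilde Y_u(s)>\kappa s-x$. Choose $p\in(0,1)$ with $q:=\sqrt2(1-p)<\kappa/2$. By subadditivity and (3), the $p$-th moment of their total contribution is at most
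$$\mathbb E[Z^p]\,\mathbb E\big[e^{qB_s};\ B_s>\kappa s-x\big]\le\mathbb E[Z^p]\,e^{\kappa^2s/2-(\kappa-q)(\kappa s-x)}.$$
This tends to $0$ as $s\to\infty$, which proves (19).

When $\rho=0$ we have $\beta=1$. By (18) and (19), $e^{2\sqrt2x}T(x)$ and $\widetilde Z$ then have the same conditional law given $\mathcal H_x$. Since $\mathbb E[e^{-\lambda\widetilde Z}\mid\mathcal H_x]\to e^{-\lambda\widetilde Z}$, we obtain (16).

### 6.3 The case $-\sqrt2<\rho<0$

Now $\beta>1$. We use the following result of Madaule, which allows infinitely many children.

**Theorem** ([Md, Theorem 1.1 and Proposition 2.1]). *Let $V$ be a supercritical, non-lattice branching random walk that survives almost surely. With sums over the first generation, put $\Sigma=\sum(1+V_+)e^{-V}$, and assume that*
$$\mathbb E\sum e^{-V}=1,\quad\mathbb E\sum Ve^{-V}=0,\quad\mathbb E\sum V^2e^{-V}<\infty,\quad\mathbb E[\Sigma\log_+^2\Sigma]<\infty.$$
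*Let $D_n=\sum_{|v|=n}V_ve^{-V_v}$, with almost sure limit $D_\infty$, and let $\Pi_n=\sum_{|v|=n}\delta_{V_v-\frac32\log n}$. Then $(\Pi_n,D_n)\Rightarrow(\Pi,D_\infty)$. Given $D_\infty$, the process $\Pi$ is a Poisson process of intensity $c_0D_\infty e^ydy$, for some $c_0>0$, with i.i.d. decorations whose law does not depend on $D_\infty$. Moreover, $\int e^{-\beta'y}\,\Pi_n(dy)$ is tight for every $\beta'>1$.*

Fix $\delta>0$. By the branching property, $(V_v)_{v\in\mathcal L_{n\delta}}$, $n\ge0$, is a branching random walk. We check the hypotheses.

- **Survival.** The leftmost particle of the BBM has speed $-\sqrt2<\rho$, so every $\mathcal L_x$ is nonempty.
- **First and second moments.** By (3) with $\theta=-\sqrt2$, we have $\mathbb E\sum e^{-V}F(V)=\mathbb EF(\sqrt2B_\tau)$, where $\tau=\inf\{s:B_s=\kappa s-\delta\}$. This time has finite mean and a density. Wald's identities give the first three conditions. The density gives the non-lattice condition. Jensen's inequality gives $\mathbb E\#\mathcal L_\delta=\mathbb Ee^{\sqrt2B_\tau}>1$.
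- **Logarithmic moment.** We have $w_v(\rho)=e^{-\rho\delta-\varepsilon\kappa\tau_v/2}$ and $e^{-V_v}=e^{\sqrt2\delta-\sqrt2\kappa\tau_v}$. Since $\varepsilon/2<\sqrt2$, it follows that $\Sigma\le K\sum_vw_v(\rho)$. By (15), this lies in $L^q$ for some $q>1$.

Next we identify $D_\infty$. By (19),
$$\sum_{v\in\mathcal L_{n\delta}}\varphi(e^{-V_v})=-\log\mathbb E\big[e^{-\widetilde Z}\mid\mathcal H_{n\delta}\big]\to\widetilde Z.$$
Since $\inf_{v\in\mathcal L_{n\delta}}V_v\to\infty$, (5) gives $D_\infty=\sqrt2\,\widetilde Z$.

For $\lambda>0$, put $\phi_\lambda(y)=\varphi(\lambda\delta^{3\beta/2}e^{-\beta y})$. By (18),
$$\mathbb E\big[e^{-\lambda T(n\delta)/a_\rho(n\delta)}\mid\mathcal H_{n\delta}\big]=e^{-\langle\phi_\lambda,\Pi_n\rangle}.$$
Choose $1<\beta_1<\beta<\beta_2$. By (5) and the concavity of $\varphi$,
$$\phi_\lambda(y)=o(e^{-\beta_1y}+e^{-\beta_2y})\qquad\text{as }|y|\to\infty.$$
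The tightness in Madaule's theorem therefore lets us truncate $\phi_\lambda$ to compact sets. Hence $\langle\phi_\lambda,\Pi_n\rangle$ converges in law, jointly with $D_n$, to $\langle\phi_\lambda,\Pi\rangle\in(0,\infty)$.

The function $\phi_\lambda$ is $\phi_1$ translated by $\beta^{-1}\log\lambda$, and the intensity is proportional to $\widetilde Ze^ydy$. So the exponential formula for Poisson processes gives
$$\mathbb E\big[e^{-\langle\phi_\lambda,\Pi\rangle}\mid\widetilde Z\big]=\exp\{-c(\delta)\lambda^{1/\beta}\widetilde Z\},\qquad0<c(\delta)<\infty.$$
The variable $D_n$ is $\mathcal H_{n\delta}$-measurable and tends to $\sqrt2\,\widetilde Z$ almost surely. Thus, for $\lambda'\ge0$,
$$F(x):=\mathbb Ee^{-\lambda T(x)/a_\rho(x)-\lambda'\widetilde Z}\longrightarrow\mathbb Ee^{-(c(\delta)\lambda^{1/\beta}+\lambda')\widetilde Z}\qquad\text{along }x=n\delta.$$

The function $F$ is continuous on $(0,\infty)$, because $\zeta$ has no fixed atoms. The Croft–Kingman lemma [Ki] states that a continuous function that converges along $(n\delta)_n$ for every $\delta>0$ converges at infinity. So $c(\delta)$ equals a constant $c$, and the convergence holds as $x\to\infty$. The limit is the joint Laplace transform of $(c^\beta\widetilde Z^\beta S,\widetilde Z)$. ∎

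## 7. Proof of Corollary 5

Write $x=x_t$ and $c=-\frac1{\sqrt2}\log a_\rho(x)$. For large $t$ we have $0\le c\le Kx$.

**(a)** By Theorem 3, the Laplace functional of $\mathcal A_t$ at $g\in\mathcal G$ equals
$$\mathbb E\exp\{-C(g)T(x)/a_\rho(x)\}+o(1).$$
Theorem 4 gives the first claim. For $\rho\ge0$, it also gives $T(x+z)/a_\rho(x)\to\Lambda_\rho e^{-2\varepsilon z}$ in probability, for every $z\in\mathbb R$. The second claim follows from Theorem 3, applied to intervals $[x+z_{i-1},x+z_i)$ with the zero test function on their complement.

**(b)** Let $g\in\mathcal G\setminus\{0\}$ vanish on $(-\infty,-A]$. Apply Lemma 9 with $A+c$ in place of $A$, and with $b=K_1x$ for a large constant $K_1>1/\varepsilon$. It shows that we may ignore the descendants of those $v\in\mathcal L_x$ with $\tau_v>K_1x$.

In the notation of Section 6.1, we have $Y_v-c=y_v$. Conditioning on $\mathcal H_x$ gives
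$$\mathbb Ee^{-\langle g,\mathcal A_t\rangle}=\mathbb E\prod_{v:\ \tau_v\le K_1x}\big(1-U_g(t-\tau_v,\ y_v-\ell_t+\ell_{t-\tau_v})\big)+o(1).$$
Uniformly in this product, $\ell_t-\ell_{t-\tau_v}\to0$ and $y_v\le K\sqrt t$. By Lemma 6 and (17), minus the logarithm of the product is
$$(C(g)+o_{\mathbb P}(1))\sum_{v:\ \tau_v\le K_1x}w_v\,\frac{y_v}x\,e^{-y_v^2/2t}\longrightarrow C(g)\,\sqrt2\rho\,e^{-\rho^2\alpha^2}\,W(2\rho-\sqrt2)$$
in probability. This proves the convergence.

If Theorem 3 held with $c_t=\delta\sqrt t$, then for small $\alpha>0$ the proof of (a) would give the different limit $\mathrm{DPPP}(\Lambda_\rho)$. ∎
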